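\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bT}{\mathbb T}
\newcommand{\bC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\def\proof{\goodbreak\noindent{\sc Proof. }\nobreak}
\def\endproof{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Littlewood's Inequality for Vector Valued Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the McGehee--Pigno--Smith inequality, and with it Littlewood's
logarithmic lower bound, for exponential sums with arbitrary frequencies and
coefficients in any Banach space of nontrivial type. The constant has the
optimal order in terms of the Fourier type. We also prove the inequality in
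preduals of von Neumann algebras, and find the order of the best constant in
all Schatten classes.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bT$ be the circle with normalized Haar measure $dm$, and put
$e_n(t)=e^{int}$. Given a complex Banach space $X$, consider exponential sums
\begin{equation}\label{sum}
f=\sum_{k=1}^N x_k e_{n_k},\qquad x_k\in X,\quad n_1<n_2<\dots<n_N ,
\end{equation}
where the $n_k$ are arbitrary integers. Let $\Lambda(X)$ be the least constant,
possibly infinite, such that every such sum satisfies
\begin{equation}\label{mps}
\sum_{k=1}^N\frac{\|x_k\|}{k}\le \Lambda(X)\int_\bT\|f\|\,dm .
\end{equation}
If $\Lambda(X)<\infty$ and $\|x_k\|\ge1$ for all $k$, then
\begin{equation}\label{little}
\int_\bT\|f\|\,dm\ge c\log N .
\end{equation}

For $X=\bC$ the bound \eqref{little} was conjectured by Littlewood. It was
proved by Konyagin \cite{ko} and by McGehee, Pigno and Smith \cite{mps}, who
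obtained \eqref{mps}. Later scalar developments are found in
\cite{fo,jks,bg}. By Fubini's theorem, \eqref{mps} passes to subspaces of
$L^1$, and hence to Hilbert spaces.

The choice $n_k=k$ in \eqref{mps} is Hardy's inequality, which has a well
developed vector valued theory \cite{bp,bl,dv}. It is known to hold in two
large classes of spaces.
\begin{enumerate}
\item Spaces of nontrivial Rademacher type, also called B-convex spaces. This
is due to Bourgain \cite{b2}; see also \cite{bp}.
\item The trace class and the dual of $B(H)$; see Blasco and Pe\l czy\'nski
\cite{bp}.
\end{enumerate}
This leaves the problem of whether Littlewood's conjecture, and the stronger
inequality \eqref{mps}, hold in these spaces for arbitrary frequencies. To our
knowledge \eqref{mps} was not known even for $X=\ell^q$ with $2<q<\infty$.

We give a positive answer for both classes. Our main result is that
$\Lambda(X)<\infty$ for every $X$ of nontrivial type. More precisely, if $X$
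has Fourier type $p>1$ with constant $M$, and $1/p+1/q=1$, then
\begin{equation}\label{i1}
\Lambda(X)\le 200\,q\log_2(2M).
\end{equation}
Apart from the factor $200$, this is optimal for every $q$ and every $M$. For
the predual of a von Neumann algebra $\cM$ we prove
\begin{equation}\label{i2}
\Lambda(\cM_*)\le100 .
\end{equation}
It follows that the Schatten classes satisfy $r/3\le\Lambda(S_r)\le200\,r$ for
$1\le r<\infty$. It also follows that $X$ has nontrivial type if and only if
\eqref{little} holds in $\ell^2(X)$. We do not describe all spaces with
$\Lambda(X)<\infty$. In particular, we do not know whether Hardy's inequality
in $X$ always implies \eqref{mps}.

The closest earlier result is that of Blasco \cite{bl}. For special sequences
$(m_k)$ he bounds $\sum_k\|\hat f(m_k)\|/k$ by the atomic $H^1$ norm of a
function with values in a B-convex space. These are multiplier inequalities,
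in which the spectrum of $f$ need not lie in $\{m_k\}$. No such inequality
holds uniformly for arbitrary sequences, even when $X=\bC$: a modulated
de la Vall\'ee Poussin kernel in $H^1$ has norm at most $3$ and arbitrarily many
coefficients equal to $1$. Thus \eqref{mps} depends on the restriction on the
spectrum, and atoms do not inherit that restriction.

The scalar proof in \cite{mps} does not carry over directly either. It tests
$f$ against polynomials $g_j$ with $2^j$ coefficients of size $2^{-j}$, and it
needs the Plancherel bound $\|g_j\|_2\le C2^{-j/2}$. For $X=\ell^q$ the norm of
$g_j(t)$ in $X^*$ can equal $2^{-j/q}$ at every point.

We therefore use analytic cut-off functions to split $g_j$ into layers of
height about $2^{-l}$. Each layer has the Plancherel rate of decay in $j$, with
a constant that is exponentially large in $l$. When the iteration of
\cite{mps} is run along arithmetic progressions of indices $j$, only the
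logarithm of that constant enters the estimate. The resulting loss is linear in
$l$, and is summable against the heights $2^{-l}$.

\section{The Damping Iteration}\label{iter}

This section contains the construction of McGehee, Pigno and Smith \cite{mps},
arranged for vector valued test functions and with a free gap parameter.

Fix $f$ as in \eqref{sum}. After appending zero coefficients at larger
frequencies, we may assume that $N=2^{J+1}-1$. For $0\le j\le J$ and
$1\le q<\infty$ put
$$
I_j=\{k:2^j\le k<2^{j+1}\},\qquad \nu_j=\max_{k\in I_j}n_k,
$$
$$
\Sigma_q=\sum_{j=0}^J\Big(2^{-j}\sum_{k\in I_j}\|x_k\|^q\Big)^{1/q}.
$$
Then
\begin{equation}\label{order}
\sum_{k=1}^N\frac{\|x_k\|}{k}\le\Sigma_1\le\Sigma_q<\infty .
\end{equation}
We write $\|\cdot\|_r$ for scalar and Bochner $L^r$ norms on $\bT$. For
$v\in L^1(\bT;X^*)$ we use the bilinear pairing
\begin{equation}\label{pair}
\la f,v\ra=\int_\bT\la f(t),v(t)\ra\,dm(t)=\sum_{k=1}^N\la x_k,\hat v(-n_k)\ra .
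\end{equation}

We begin with two lemmas. The first is the only place where the ordering of the
frequencies is used.

\begin{lemma}\label{error}
Let $\delta>0$ and $v_0,\dots,v_J\in L^1(\bT;X^*)$. Assume that
$\hat v_j(n)=0$ for $n<-\nu_j$, and that $\|\hat v_j(n)\|\le\delta2^{-j}$ for
all $n$. Then
$$
\sum_{j=0}^J|\la f,v_j\ra|\le2\delta\,\Sigma_1 .
$$
\end{lemma}
\proof
If $k\ge2^{j+1}$, then $-n_k<-\nu_j$. By \eqref{pair} the left hand side is
therefore at most
$$
\delta\sum_{j=0}^J2^{-j}\sum_{i\le j}\sum_{k\in I_i}\|x_k\|
\le2\delta\sum_{i=0}^J2^{-i}\sum_{k\in I_i}\|x_k\| .
$$
\endproof

The second is the standard analytic cut-off.

\begin{lemma}\label{cut}
Let $w\in L^2(\bT)$ be non-negative. There is $\psi\in H^\infty$ with
$$
|\psi|\le\frac1{1+w}\quad\text{a.e.},\qquad \|1-\psi\|_2\le\sqrt2\,\|w\|_2 .
$$
\end{lemma}
\proof
Let $h(z)=\hat w(0)+2\sum_{n>0}\hat w(n)z^n$. Then $\|h\|_2^2\le2\|w\|_2^2$, and
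the real part of $h$ is the Poisson integral of $w$. Hence $\psi=(1+h)^{-1}$ is
analytic and bounded by $1$ in the disk. On the circle we have $|1+h|\ge1+w$
and $|1-\psi|=|h\psi|\le|h|$.
\endproof

\begin{theor}\label{iteration}
For $0\le j\le J$ let $u_j=\theta_jg_j$, where $\theta_j\in H^\infty$ and $g_j$
is an $X^*$-valued trigonometric polynomial with spectrum in $[-\nu_j,\infty)$.
Assume that
\begin{equation}\label{hypo}
\|u_j\|_\infty\le1,\qquad\|u_j\|_2\le R\,2^{-j/2}.
\end{equation}
Then for every integer $L\ge2$,
\begin{equation}\label{concl}
\Big|\sum_{j=0}^J\la f,u_j\ra\Big|\le2L\,\|f\|_1+6R^2\,2^{-L/2}\,\Sigma_1 .
\end{equation}
\end{theor}
\proof
Let $\psi_j$ be given by Lemma~\ref{cut} for $w(t)=\|u_j(t)\|$. Put
$$
\Psi_j=\prod_{r\ge1,\ j+rL\le J}\psi_{j+rL},
$$
where an empty product equals $1$.

Fix a residue class modulo $L$. The sum of $\Psi_ju_j$ over this class is
obtained by starting from $F=0$ and replacing $F$ by $\psi_jF+u_j$, as $j$ runs
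through the class in increasing order. Since
$$
\frac2{1+s}+s\le2,\qquad0\le s\le1,
$$
each replacement preserves the bound $\|F\|_\infty\le2$. Adding the $L$ classes
gives
\begin{equation}\label{bounded}
\Big\|\sum_{j=0}^J\Psi_ju_j\Big\|_\infty\le2L .
\end{equation}

Next consider $v_j=(1-\Psi_j)u_j$. Since $|\psi_i|\le1$ and $L\ge2$,
$$
\|1-\Psi_j\|_2\le\sum_{r}\|1-\psi_{j+rL}\|_2
\le\sqrt2\,R\sum_{r\ge1}2^{-(j+rL)/2}\le3R\,2^{-L/2}\,2^{-j/2}.
$$
By Cauchy--Schwarz and \eqref{hypo},
$$
\|\hat v_j(n)\|\le\|v_j\|_1\le3R^2\,2^{-L/2}\,2^{-j}.
$$
Moreover $v_j$ is the product of $g_j$ and a function in $H^\infty$, so
$\hat v_j(n)=0$ for $n<-\nu_j$. Now write $u_j=\Psi_ju_j+v_j$. Applying
\eqref{bounded} to the first terms and Lemma~\ref{error} to the second gives
\eqref{concl}.
\endproof

The last term of \eqref{concl} becomes a small multiple of $\Sigma_1$ once $L$
is of order $\log R$. In the next section we use this for exponentially large
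values of $R$.

\section{Decomposing the Test Functions}\label{mainsec}

We first recall the geometric input. Then we state the main theorem and the
decomposition from which it follows.

\paragraph{Type and Fourier Type.}
Let $1<p\le2$ and $1/p+1/q=1$. We say that $X$ has Fourier type $p$ with
constant $M\ge1$ if
\begin{equation}\label{ft}
\Big(\sum_{n\in\mathbb Z}\|\hat h(n)\|^q\Big)^{1/q}\le M\|h\|_p,
\qquad h\in L^p(\bT;X).
\end{equation}
We use the following theorem of Bourgain \cite{b2}: {\it every complex Banach
space of nontrivial Rademacher type satisfies \eqref{ft} for some $p>1$ and
some $M<\infty$.}

Since $L^p(\bT;X)$ is norming for $L^q(\bT;X^*)$, the inequality \eqref{ft}
implies
\begin{equation}\label{dual}
\Big\|\sum_ky_ke_{-n_k}\Big\|_q\le M\Big(\sum_k\|y_k\|^p\Big)^{1/p}
\end{equation}
for all finite families $y_k\in X^*$ and distinct integers $n_k$.

\begin{theor}\label{main}
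Let $X$ have Fourier type $p>1$ with constant $M$. Then every exponential sum
\eqref{sum} satisfies
\begin{equation}\label{mainest}
\sum_{k=1}^N\frac{\|x_k\|}{k}\le
\sum_{j=0}^J\Big(2^{-j}\sum_{k\in I_j}\|x_k\|^q\Big)^{1/q}
\le200\,q\log_2(2M)\int_\bT\|f\|\,dm .
\end{equation}
In particular, $\Lambda(X)<\infty$ whenever $X$ has nontrivial type.
\end{theor}

\paragraph{Comments.}
\begin{enumerate}
\item The middle term is a mixed norm strengthening of \eqref{mps}. For scalar
inequalities of this kind, compare Fournier \cite{fo}.
\item The constant $M$ enters only through its logarithm. This gives sharp
results in finite dimensions; see Section~\ref{sharp}.
\item All conjugate functions in the proof are scalar valued. Thus $X$ need not
be a UMD space, or even reflexive.
\end{enumerate}

The following decomposition supplies the test functions for
Theorem~\ref{iteration}. Cutting an analytic function at prescribed heights by
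analytic multipliers is a known technique. It appears in Bourgain's work on the
disk algebra \cite{b1} and throughout the interpolation theory of Hardy spaces
\cite{ki}. What we need is that the \emph{square} of the $L^2$ norm of each
layer is controlled by the \emph{$q$-th power} of the $L^q$ norm of the
function.

\begin{theor}\label{layers}
Let $g$ be an $X^*$-valued trigonometric polynomial with $\|g\|_\infty\le1$,
and let $2\le q<\infty$. There are $\theta_l\in H^\infty$, $l\ge0$, such that
the functions $u_l=\theta_lg$ have the following properties.
\begin{enumerate}
\item Reconstruction, with convergence in $L^\infty(\bT;X^*)$:
\begin{equation}\label{l1}
g=\sum_{l=0}^\infty2^{1-l}u_l .
\end{equation}
\item Uniform and quadratic bounds:
\begin{equation}\label{l2}
\|u_l\|_\infty\le1,\qquad\|u_l\|_2^2\le2\cdot2^{(l+1)q}\,\|g\|_q^q .
\end{equation}
\end{enumerate}
\end{theor}
\proof
Put $w_l(t)=(2^l\|g(t)\|-1)_+$, and let $\phi_l$ be given by Lemma~\ref{cut}
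for $w_l$. Since $w_0=0$, we have $\phi_0=1$. Since $1+w_l\ge2^l\|g\|$
pointwise,
\begin{equation}\label{height}
\|\phi_lg\|_\infty\le2^{-l}.
\end{equation}
Define $\theta_l=2^{l-1}(\phi_l-\phi_{l+1})$. The sum of the first $n$ terms in
\eqref{l1} is $g-\phi_ng$. Hence \eqref{height} gives both \eqref{l1} and
$\|u_l\|_\infty\le3/4$.

For the quadratic bound use the identity
$$
\phi_l-\phi_{l+1}=\phi_l(1-\phi_{l+1})-\phi_{l+1}(1-\phi_l).
$$
Together with \eqref{height} it yields, almost everywhere,
$$
\|u_l(t)\|\le\tfrac12|1-\phi_{l+1}(t)|+\tfrac14|1-\phi_l(t)| .
$$
As $w_l\le w_{l+1}$, Lemma~\ref{cut} gives
$\|u_l\|_2\le\sqrt2\,\|w_{l+1}\|_2$. Finally $(s-1)_+^2\le s^q$ for $s\ge0$, and
therefore $\|w_{l+1}\|_2^2\le2^{(l+1)q}\|g\|_q^q$.
\endproof

\paragraph{Proof of Theorem~\ref{main}.}
The first inequality is \eqref{order}. For the second, choose $y_k\in X^*$ so
that for every $j$,
$$
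\Big(\sum_{k\in I_j}\|y_k\|^p\Big)^{1/p}\le2^{-j/q},\qquad
\sum_{k\in I_j}\la x_k,y_k\ra=\Big(2^{-j}\sum_{k\in I_j}\|x_k\|^q\Big)^{1/q}.
$$
Put $g_j=\sum_{k\in I_j}y_ke_{-n_k}$. The spectrum of $g_j$ lies in
$[-\nu_j,\infty)$, and
\begin{equation}\label{norming}
\Sigma_q=\sum_{j=0}^J\la f,g_j\ra .
\end{equation}
By H\"older's inequality and \eqref{dual},
$$
\|g_j\|_\infty\le\sum_{k\in I_j}\|y_k\|\le1,\qquad\|g_j\|_q^q\le M^q\,2^{-j}.
$$

Apply Theorem~\ref{layers} to each $g_j$, and write
$g_j=\sum_l2^{1-l}u_{j,l}$. For fixed $l$ the functions
$u_{0,l},\dots,u_{J,l}$ satisfy the hypotheses of Theorem~\ref{iteration} with
$$
R_l^2=2\,(2^{l+1}M)^q .
$$
We take the gap
$$
L_l=\big\lceil2q(l+1+\log_2M)\big\rceil+14 .
$$
Then $6R_l^2\,2^{-L_l/2}\le12\cdot2^{-7}\le1/8$, and \eqref{concl} gives
\begin{equation}\label{onelayer}
\Big|\sum_{j=0}^J\la f,u_{j,l}\ra\Big|\le2L_l\|f\|_1+\tfrac18\Sigma_1 .
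\end{equation}
Multiply \eqref{onelayer} by $2^{1-l}$ and sum over $l\ge0$. With
\eqref{norming} we obtain
$$
\Sigma_q\le4\|f\|_1\sum_{l=0}^\infty2^{-l}L_l+\tfrac12\Sigma_1 .
$$
By \eqref{order} the last term can be absorbed on the left. Since $q\ge2$,
$$
\sum_{l=0}^\infty2^{-l}L_l\le8q+4q\log_2M+30\le23\,q\log_2(2M).
$$
Hence $\Sigma_q\le184\,q\log_2(2M)\|f\|_1$. The last assertion of the theorem
follows from Bourgain's theorem quoted above.
\endproof

\section{Further Applications}\label{app}

We continue with preduals of von Neumann algebras, the sharpness of the
constants, and a characterization of nontrivial type.

\subsection{Preduals of von Neumann Algebras}

The trace class has trivial type, so Theorem~\ref{main} does not apply to it.
Here we damp the test functions from the left and from the right with operator
valued cut-off functions.

\begin{theor}\label{predual}
Every von Neumann algebra $\cM$ satisfies $\Lambda(\cM_*)\le100$.
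\end{theor}

For continuous $v:\bT\to\cM$ define the column and row norms
$$
\|v\|_c=\Big\|\int_\bT v^*v\,dm\Big\|^{1/2},\qquad\|v\|_{r}=\|v^*\|_c .
$$
Within this subsection the subscript $r$ always stands for the row norm. We use
the standard inequalities
\begin{equation}\label{rc}
\|wv\|_c\le\|w\|_\infty\|v\|_c,\qquad
\|vw\|_r\le\|v\|_r\|w\|_\infty,\qquad
\|\widehat{vw}(n)\|\le\|v\|_r\|w\|_c .
\end{equation}
The last one is the operator Cauchy--Schwarz inequality. We call $v$ analytic
if it extends continuously to the closed disk and analytically to its interior.

\begin{lemma}\label{opcut}
Let $\e,\sigma>0$, and let $g$ be an $\cM$-valued trigonometric polynomial with
$\|g\|_c\le\sigma$ and $\|g\|_r\le\sigma$. There are analytic, contraction
valued functions $\phi,\psi:\bT\to\cM$ such that
\begin{equation}\label{o1}
\|1-\phi\|_r\le\sqrt8\,\e\sigma,\qquad\|1-\psi\|_c\le\sqrt8\,\e\sigma,
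\end{equation}
and such that for every continuous $F:\bT\to\cM$ with $\|F\|_\infty\le1$,
\begin{equation}\label{o2}
\|\phi\,(F+2\e g)\,\psi\|_\infty\le1 .
\end{equation}
\end{lemma}
\proof
Put $a=(gg^*+\sigma^2)^{1/2}$ and $b=(g^*g+\sigma^2)^{1/2}$. By the holomorphic
functional calculus these functions are smooth, so their Fourier series
converge absolutely. Define
$$
\alpha=\hat a(0)+2\sum_{n>0}\hat a(n)e_n,\qquad
\beta=\hat b(0)+2\sum_{n>0}\hat b(n)e_n .
$$
In the disk, the real parts of $\alpha$ and $\beta$ are the Poisson integrals
of $a$ and $b$, and so they are positive. Hence
$$
\phi=(1+\e\alpha)^{-1},\qquad\psi=(1+\e\beta)^{-1}
$$
are analytic and contraction valued. By Parseval's identity,
$$
\int_\bT\beta^*\beta\,dm\le4\sum_{n\in\mathbb Z}\hat b(n)^*\hat b(n)
=4\int_\bT b^2\,dm\le8\sigma^2 ,
$$
and in the same way $\int_\bT\alpha\alpha^*\,dm\le8\sigma^2$. Since
$1-\phi=\e\alpha\phi$ and $1-\psi=\e\psi\beta$, we get \eqref{o1} from
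\eqref{rc}.

On the circle we have
$$
(1+\e\alpha)(1+\e\alpha)^*\ge1+2\e a,\qquad
(1+\e\beta)^*(1+\e\beta)\ge1+2\e b .
$$
Therefore
\begin{equation}\label{o3}
\phi\,(1+2\e a)\,\phi^*\le1,\qquad\psi^*(1+2\e b)\,\psi\le1 .
\end{equation}
The function $u=gb^{-1}$ is contraction valued. From $a^{1/2}g=gb^{1/2}$ we get
$g=a^{1/2}ub^{1/2}$. Thus
$$
\phi\,(F+2\e g)\,\psi=
\begin{pmatrix}\phi&\sqrt{2\e}\,\phi a^{1/2}\end{pmatrix}
\begin{pmatrix}F&0\\0&u\end{pmatrix}
\begin{pmatrix}\psi\\ \sqrt{2\e}\,b^{1/2}\psi\end{pmatrix}.
$$
The outer factors are contractions by \eqref{o3}, and so is the middle one.
This proves \eqref{o2}.
\endproof

\paragraph{Proof of Theorem~\ref{predual}.}
We keep the notation of Section~\ref{iter}, with $X=\cM_*$. For $k\in I_j$
choose $y_k\in\cM$ with $\|y_k\|\le2^{-j}$ and
$\la x_k,y_k\ra=2^{-j}\|x_k\|$. The polynomials
$g_j=\sum_{k\in I_j}y_ke_{-n_k}$ satisfy
$$
\Sigma_1=\sum_{j=0}^J\la f,g_j\ra,\qquad\|g_j\|_\infty\le1,\qquad
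\max\{\|g_j\|_c,\|g_j\|_r\}\le2^{-j/2}.
$$
Let $\phi_j,\psi_j$ be given by Lemma~\ref{opcut} for $g_j$, with
$\sigma=2^{-j/2}$ and $\e=1/100$. Define $F_{-1}=0$ and
$F_j=\phi_j(F_{j-1}+2\e g_j)\psi_j$. Then $\|F_J\|_\infty\le1$ by \eqref{o2},
and
\begin{equation}\label{FJ}
F_J=2\e\sum_{j=0}^J\Phi_jg_j\Psi_j,\qquad
\Phi_j=\phi_J\cdots\phi_j,\quad\Psi_j=\psi_j\cdots\psi_J .
\end{equation}

The products telescope:
$$
1-\Phi_j=\sum_{i=j}^J(1-\phi_i)\phi_{i-1}\cdots\phi_j,\qquad
1-\Psi_j=\sum_{i=j}^J\psi_j\cdots\psi_{i-1}(1-\psi_i).
$$
By \eqref{rc} and \eqref{o1}, both $\|1-\Phi_j\|_r$ and $\|1-\Psi_j\|_c$ are at
most
$$
\sqrt8\,\e\sum_{i\ge j}2^{-i/2}\le10\,\e\,2^{-j/2}.
$$
Now consider
$$
v_j=g_j-\Phi_jg_j\Psi_j=g_j(1-\Psi_j)+(1-\Phi_j)g_j-(1-\Phi_j)g_j(1-\Psi_j).
$$
Since $\Phi_j$ and $\Psi_j$ are analytic, $\hat v_j(n)=0$ for $n<-\nu_j$.
Applying \eqref{rc} to the three terms gives
$$
\|\hat v_j(n)\|\le(20\e+100\e^2)\,2^{-j}\le\tfrac14\,2^{-j}.
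$$
By \eqref{FJ} and Lemma~\ref{error},
$$
\Sigma_1\le\frac1{2\e}|\la f,F_J\ra|+\sum_{j=0}^J|\la f,v_j\ra|
\le50\|f\|_1+\tfrac12\Sigma_1 .
$$
Hence $\Sigma_1\le100\|f\|_1$, and \eqref{order} completes the proof.
\endproof

\subsection{The Order of the Constants}\label{sharp}

The lower bounds all come from the usual example for Hardy's inequality. Let
$(\mathbf e_k)$ be the unit vector basis of $\ell^r_d$, and take
$f=\sum_{k\le d}\mathbf e_ke_k$. Then
\begin{equation}\label{lower}
\Lambda(\ell^r_d)\ge d^{-1/r}\log(d+1),\qquad1\le r\le\infty .
\end{equation}

We also use two known facts. For $2\le q<\infty$ the spaces $\ell^q$ and $S_q$
satisfy \eqref{ft} with $M=1$, by complex interpolation between Plancherel's
theorem and the trivial case $p=1$. For $1<r<2$ the class $S_r$ is isometric to
a subspace of the predual of a von Neumann algebra, by a theorem of Junge
\cite{ju}.

\begin{prop}\label{constants}
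The following estimates hold.
\begin{enumerate}
\item For $1\le r<\infty$,
$$
r/3\le\Lambda(\ell^r)\le\Lambda(S_r)\le200\,r .
$$
\item If $\dim X=d$, then $\Lambda(X)\le200\log_2(4d)$. On the other hand
$\Lambda(\ell^\infty_d)\ge\log(d+1)$.
\item For every $1<p\le2$ and $M\ge1$ there is a space $X$ of Fourier type $p$
with constant $M$ such that $\Lambda(X)\ge\frac16\,q\log_2(2M)$.
\end{enumerate}
\end{prop}
\proof
The first lower bound is \eqref{lower} with $d=\lfloor2^r\rfloor$, and $\ell^r$
is the diagonal of $S_r$. The upper bound follows from Theorem~\ref{main} for
$r\ge2$. For $1\le r<2$ it follows from Theorem~\ref{predual} and Junge's
theorem.

By John's theorem a $d$-dimensional space is $\sqrt d$-isomorphic to a Hilbert
space. So it has Fourier type $2$ with constant $\sqrt d$. The second assertion
now follows from Theorem~\ref{main} and \eqref{lower}.

For the third assertion take $X=\ell^q$ if $M\le2$. If $M>2$, take
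$X=\ell^\infty_d$ with $d=\lfloor M^q\rfloor$. Comparison with $\ell^q_d$ shows
that \eqref{ft} holds with constant $d^{1/q}\le M$. By \eqref{lower},
$\Lambda(X)\ge q\log M\ge\frac16\,q\log_2(2M)$.
\endproof

\subsection{A Characterization of Nontrivial Type}

The condition $\Lambda(X)<\infty$ does not force nontrivial type, as $X=L^1$
shows. After passing to $\ell^2(X)$ it does, and already Littlewood's bound
suffices. The example used below is of the kind known to violate Hardy's
inequality; compare \cite{bp,bl}.

\begin{theor}\label{char}
For a complex Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ has nontrivial type.
\item $\Lambda(\ell^2(X))<\infty$.
\item There is $c>0$ such that \eqref{little} holds for all sums \eqref{sum}
with coefficients in $\ell^2(X)$ of norm at least $1$.
\end{enumerate}
\end{theor}
\proof
If $X$ has nontrivial type, then so does $\ell^2(X)$. Thus the first condition
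implies the second by Theorem~\ref{main}. The second clearly implies the third.

Suppose now that $X$ has trivial type. Let $J\ge1$ and $N=2^{J+1}-1$, and
consider the nodes
$$
0,\ 1,\ 2,\ 4,\ \dots,\ 2^J,\ 2^{J+1}-2^{J-1},\ \dots,\ 2^{J+1}-1,\ 2^{J+1}.
$$
There are $2J+1$ interior nodes. Let $\tau_i$ be the piecewise linear function
that equals $1$ at the $i$-th interior node, and vanishes at the other nodes
and outside $[0,2^{J+1}]$. For $1\le n\le N$ the numbers $\tau_i(n)$ add up to
$1$, and at most two of them are nonzero. Hence
\begin{equation}\label{tents}
\sum_i\tau_i(n)^2\ge\tfrac12,\qquad1\le n\le N .
\end{equation}

Adjacent gaps between nodes have ratio $1/2$, $1$ or $2$. So each $\tau_i$ is
either a symmetric tent, or a symmetric tent plus one half of a translate of
it. Symmetric tents are the Fourier transforms of modulated Fej\'er kernels. It
follows that $K_i=\sum_n\tau_i(n)e_n$ satisfies $\|K_i\|_1\le3/2$.

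By Pisier's theorem, a space of trivial type contains $2$-isomorphic copies of
$\ell^1_d$ for all $d$; see \cite[Section 7.3]{hnvw}, which covers complex
scalars. Hence there is a linear map $T$ from the span of $e_1,\dots,e_N$ into
$X$ with $\|h\|_1\le\|Th\|\le4\|h\|_1$. Define
$$
f(t)=\sqrt2\,\big(T[K_i(t+\cdot)]\big)_i
=\sum_{n=1}^N\sqrt2\,\big(\tau_i(n)\,Te_n\big)_i\;e_n(t)\ \in\ \ell^2(X).
$$
By \eqref{tents} all $N$ coefficients of $f$ have norm at least $1$. But
$\|f(t)\|\le9\sqrt{2J+1}$ for every $t$, which is of order $\sqrt{\log N}$.
Thus the third condition fails.
\endproof

\end{document}
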